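\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the estimate for non-split sums of coefficients of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Templier's power saving estimate for the sum of the coefficients $\lambda_f(n^2+d)$ of a cusp form, with $n$ of size about $d^{1/2}$. One application of the Cauchy--Schwarz inequality leads to a sum of Sali\'e sums, which is estimated by the inequalities of P\'olya--Vinogradov and H\"older. We use no circle method, no spectral theory, and no bound for coefficients of half-integral weight forms or for $L$-functions.
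\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Cancellation among the coefficients of a cusp form along the polynomial $n^2+d$ is delicate when $n$ is about $d^{1/2}$. The earlier treatments of this range reduce it to a deep estimate for forms of half-integral weight, which is then quoted. In this paper we give a direct argument in which the cancellation itself is proved.

\subsection{Main result.}
Let $f\neq0$ be a holomorphic cusp form of even weight $k\ge2$ for $\Gamma_0(L)$, and write
\[
 f(z)=\sum_{n\ge1}n^{(k-1)/2}\lambda_f(n)e(nz),\qquad e(z):=e^{2i\pi z},
\]
for $z$ in the upper half-plane $\HH$.

\begin{theorem}\label{th:main}
Put $\eta=1/20000$. For every prime $d\equiv3\pmod 4$ and every real $N$ with $d^{1/2-\eta}\le N\le d^{1/2+\eta}$ we have
\begin{equation}\label{eq:main}
 \sum_{N<n<2N}\lambda_f(n^2+d)\ll_f N^{1-\eta}.
\end{equation}
\end{theorem}

\begin{remark}
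The case where $k=2$ and $L$ is odd and squarefree is the main theorem of N.~Templier \cite[Theorem~1]{Te}, where the exponents are not computed. Cuspidality is understood there, as the use of Deligne's bound shows.
\end{remark}

\begin{remark}
The application in \cite{Te} to moments of $L$-functions requires a variant in which $d$ has a square factor \cite[Theorem~3]{Te}. We also prove this variant, as Theorem~\ref{th:general} in section~\ref{sec:proof}.
\end{remark}

\subsection{Earlier works.}
C.~Hooley \cite{Ho} obtained a power saving in the analogous problem for the divisor function. P.~Sarnak \cite{Sa} observed that such sums are Fourier coefficients of the product of an automorphic form with a theta function. For cusp forms and fixed $d$, see V.~Blomer \cite{Bl} and C.~I.~Kuan, D.~Lowry-Duda and A.~Walker \cite{KLW}. We know of two approaches in the range of Theorem~\ref{th:main}.
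\begin{itemize}
\item[(A)] Templier \cite{Te} applies the $\delta$-symbol method and the Vorono\"i and Poisson formulas. The saving then comes from an estimate for exponential sums attached to Jacobi forms (Theorem~A there). Its proof is left to a companion paper and rests on the bound of H.~Iwaniec \cite{Iw} and W.~Duke \cite{Du}.
\item[(B)] Templier and J.~Tsimerman \cite{TT} expand $f\bar\theta$ spectrally on the metaplectic group. They use Sobolev norms, uniform bounds for Whittaker functions, and again a subconvex bound for coefficients of half-integral weight. Their theorem concerns smooth sums, and they indicate how to recover \eqref{eq:main}. It covers Maass forms and longer sums with much better exponents, and we do not recover it here.
\end{itemize}

\subsection{Outline of the proof.}
As in \cite{Sa,TT}, a smoothed form of the sum is the inner product of $f\bar\theta$ with a Poincar\'e series. We evaluate $f$ and $\theta$ at two different points of $\HH$, so that the test function is an ordinary Fourier transform. This is an elementary substitute for working on the group as in \cite{BH,TT}. Instead of expanding the inner product, we bound it by Cauchy--Schwarz. This removes $f$ and leaves the norm of the Poincar\'e series, which is a finite sum of Sali\'e sums.

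The rest follows the strategy of Iwaniec \cite{Iw}. We insert an auxiliary prime $p$ in the level, average over $p$ by positivity, and write each Sali\'e sum as a sum over factorizations of its modulus. Unbalanced factorizations are handled by P\'olya--Vinogradov. For the others Iwaniec appeals to Weil's bound. We use instead H\"older's inequality and a count of congruences between reciprocals. This device goes back to A.~Karatsuba \cite{Ka}. The version averaged over the modulus, which we reprove, is due to \'E.~Fouvry and I.~Shparlinski \cite{FS} and A.~Irving \cite[Lemmas~2.3 and~3.1]{Ir}.

\subsection{Notation and classical facts.}
The letter $p$ denotes a prime. A star restricts a sum to invertible classes, and $\bar t$ is the inverse of the class $t$. The number $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $f$ and $\epsilon$. Besides the divisor bound $\tau(n)\ll n^\epsilon$ and Chebyshev's lower bound for the number of primes in $(P,2P]$, we quote only the following.

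\smallskip
(a) The function $y^{k/2}|f(x+iy)|$ is bounded, and $\lambda_f(n)\ll n^\epsilon$ by Deligne \cite{De}. As in \cite{Te}, the latter serves to pass from sharp to smooth sums.

(b) Let $G(t;c):=\sum_{x\bmod c}e(tx^2/c)$ with $(t,c)=1$. If $c$ is odd then $|G(t;c)|=\sqrt c$. If $4\mid c$ and $t>0$, Gauss's evaluation reads
\begin{equation}\label{eq:gauss}
 \nu_c(t):=\frac{G(t;c)}{(1+i)\sqrt c}=\varepsilon_t^{-1}\Bigl(\frac ct\Bigr),
\end{equation}
where $\varepsilon_t=1$ or $i$ according as $t\equiv1$ or $3\pmod4$. We view $\nu_c$ as a function modulo $c$.

(c) The series $\theta(w):=\sum_{n\in\ZZ}e(n^2w)$ is a modular form of weight $1/2$ for $\Gamma_0(4)$, see \cite{Sh}, with
\begin{equation}\label{eq:theta}
 \theta(\gamma w)=\nu_c(t)(cw+t)^{1/2}\theta(w),\qquad
 \gamma=\begin{pmatrix}*&*\\c&t\end{pmatrix}\in\Gamma_0(4),\quad c>0.
\end{equation}
The invariant function $v^{1/2}|\theta(u+iv)|^2$ grows at most like the square root of the height in each cusp. It is therefore integrable on $\Gamma_0(4)\backslash\HH$.

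(d) (P\'olya--Vinogradov, \cite[Theorem~12.5]{IK}.) The sum of a non-principal character $\chi$ modulo $d$ over any interval is $O(\sqrt d\log d)$. The same then holds along any progression whose difference $q$ is prime to $d$, since $\chi(b+qm)=\chi(q)\chi(b\bar q+m)$.

\subsection{Structure of the paper.}
Section~\ref{sec:sums} proves the cancellation in sums of Sali\'e sums, and section~\ref{sec:poincare} contains the Cauchy--Schwarz argument. They are independent of each other and are combined in section~\ref{sec:proof}.

\section{On sums of Sali\'e sums.}\label{sec:sums}
For $d\ge1$ and $4\mid c$ put
\[
 K_d(c):=\sumstar_{t\bmod c}\nu_c(t)\,e\Bigl(\frac{d(t+\bar t)}c\Bigr).
\]
In this section $d$ is any positive integer with $d\equiv3\pmod4$, and $\chi$ is the Jacobi symbol $(\frac\cdot d)$. It is non-principal because $\chi(-1)=-1$.

\subsection{Evaluation.}
For coprime $a,b\ge1$ let
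\[
 E_m(a,b):=e\Bigl(\frac{m\bar b}a-\frac m{2ab}\Bigr).
\]
Since $\bar b/a+\bar a/b\equiv1/(ab)\pmod1$, we have
\begin{equation}\label{eq:recip}
 E_m(b,a)=\overline{E_m(a,b)}.
\end{equation}
The next lemma is a form of Sali\'e's classical identity; compare \cite{Iw,To}.

\begin{lemma}\label{lem:salie}
Let $c=4r$ with $r$ even, and let $(m,c)=1$. Then
\[
 \sumstar_{t\bmod c}G(-mt;c)\,e\Bigl(\frac{m(t+\bar t)}c\Bigr)
 =2c\sum_{\substack{ab=r\\(a,b)=1}}E_m(a,b).
\]
\end{lemma}

\begin{proof}
Write $G(-mt;c)=\sum_xe(-m\bar t(x-t)^2/c)$ and put $s=\bar t$. The left-hand side becomes
\[
 \sumstar_{s\bmod c}\ \sum_{x\bmod c}e\Bigl(\frac{m(2x+s(1-x^2))}c\Bigr).
\]
The inner sum vanishes when $(s,c)>1$. Indeed, if an odd prime $\ell$ divides $(s,c)$, the shift $x\mapsto x+c/\ell$ multiplies it by $e(2m/\ell)\ne1$. If $s$ is even, the shift $x\mapsto x+c/4$ multiplies it by $-1$, because $8\mid c$. We may thus sum over all $s$, which gives $c\sum_{x^2\equiv1\,(c)}e(2mx/c)$.

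Put $x=2u-1$ with $u$ modulo $2r$. The congruence becomes $r\mid u(u-1)$ and the summand becomes $e(mu/r-m/(2r))$. Modulo $r$ there is one solution for each coprime factorization $r=ab$, given by $u\equiv1\pmod a$ and $u\equiv0\pmod b$. For this solution $u/r\equiv\bar b/a\pmod1$.
\end{proof}

Assume that $4\mid c$, that $(dt,c)=1$ and that $t>0$. As $d\equiv3\pmod4$, we have $(1-i)\varepsilon_{dt}=(1+i)\varepsilon_t^{-1}$. So \eqref{eq:gauss} gives
\begin{equation}\label{eq:twist}
 G(-dt;c)=\overline{G(dt;c)}=\chi(c)G(t;c).
\end{equation}
Lemma~\ref{lem:salie} now shows that for $r$ even and prime to $d$,
\begin{equation}\label{eq:K}
 K_d(4r)=2(1-i)\chi(r)\sqrt r\sum_{\substack{ab=r\\(a,b)=1}}E_d(a,b).
\end{equation}

\subsection{Summing over the moduli.}
We consider $C^1$ functions $W$ on $(0,\infty)$ such that
\begin{equation}\label{eq:W}
 W(c)=0\quad\text{for }c>X,\qquad W(c)\ll c^{-1},\qquad W'(c)\ll TXc^{-3}.
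\end{equation}

\begin{proposition}\label{prop:sums}
Let $X\ge d$, $T\ge1$ and $P:=X^{1/10}$. Let $M$ be a positive even integer and let $W$ satisfy \eqref{eq:W}. Then
\begin{equation}\label{eq:sums}
 \sum_{P<p\le2P}\ \sum_{\substack{4Mp\mid c\\(c,d)=1}}K_d(c)W(c)\ll(MT)^{1/4}X^{1/2-1/800+\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $W$ is real and that $P\ge10$. Insert \eqref{eq:K}. The prime $p$ divides exactly one of the two coprime factors of $r$, and by \eqref{eq:recip} the two cases are complex conjugate. Hence the left-hand side of \eqref{eq:sums} is $4(1-i)\re\Sigma$, where
\[
 \Sigma:=\sum_{P<p\le2P}\ \sum_{\substack{(a,bp)=1\\M\mid ab}}\chi(abp)E_d(a,bp)H(abp),
 \qquad H(r):=\sqrt r\,W(4r).
\]
Split $\Sigma$ into $O(\log^2X)$ sums $\Sigma(A,B)$ over $A\le a<2A$ and $B\le b<2B$, with $R:=ABP\le X$. Put $H_\pm(r):=H(r)e(\pm d/(2r))$. By \eqref{eq:recip},
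\begin{equation}\label{eq:twoforms}
 E_d(a,bp)H(abp)=e\Bigl(\frac{d\,\overline{bp}}a\Bigr)H_-(abp)=e\Bigl(-\frac{d\bar a}{bp}\Bigr)H_+(abp).
\end{equation}
For $R\le r\le8R$, the conditions \eqref{eq:W} and $d\le X$ give
\[
 |H_\pm(r)|+r|H'_\pm(r)|\ll Y:=TXR^{-3/2}.
\]
So $H_\pm$ may be removed by partial summation in any one of $a,b,p$, at the cost of a factor $O(Y)$. We claim that
\begin{equation}\label{eq:claim}
 \Sigma(A,B)\ll MYX^{1-1/200+\epsilon}.
\end{equation}
Together with the trivial bound $\Sigma(A,B)\ll R^{1/2}$ this gives
\[
 \Sigma(A,B)\ll\bigl(R^{1/2}\bigr)^{3/4}\bigl(MTR^{-3/2}X^{2-1/200+\epsilon}\bigr)^{1/4},
\]
in which $R$ cancels, and \eqref{eq:sums} follows. It remains to prove \eqref{eq:claim}.

\smallskip
\emph{(i) The case $\min(A,B)\le P$.} Suppose that $B\le P$. Fix $b$ and $p$. We may assume $(bpM,d)=1$, since otherwise all terms vanish. Use the last expression in \eqref{eq:twoforms} and split $a$ into classes modulo $bpM$. On each class the exponential and the conditions $(a,bp)=1$, $M\mid ab$ are constant. Fact (d) therefore gives
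\[
 \Sigma(A,B)\ll BP\cdot BPM\cdot Y\sqrt d\log d\ll MYX^{9/10+\epsilon}.
\]
If $A\le P$, fix $a$ and $p$, use the middle expression in \eqref{eq:twoforms} and split $b$ into classes modulo $aM$. This gives $\Sigma(A,B)\ll AP\cdot AM\cdot Y\sqrt d\log d\ll MYX^{4/5+\epsilon}$.

\smallskip
\emph{(ii) The case $A,B>P$.} By partial summation in $p$, there is $P'\in[P,2P]$ such that $\Sigma(A,B)\ll Y\Sigma'$, where
\[
 \Sigma':=\sum_{\substack{A\le a<2A,\ B\le b<2B\\(a,bd)=1}}|U_a(d\bar b)|,
 \qquad
 U_a(x):=\sum_{\substack{P<p\le P'\\p\nmid a}}\chi(p)e\Bigl(\frac{x\bar p}a\Bigr).
\]
For given $a$, each class modulo $a$ equals $d\bar b$ for at most $1+B/A$ values of $b$. By H\"older's inequality and orthogonality,
\[
 (\Sigma')^{20}\ll(AB)^{19}\Bigl(1+\frac BA\Bigr)\sum_{A\le a<2A}\ \sum_{x\bmod a}|U_a(x)|^{20}
 \ll(AB)^{19}(A+B)\,\mathcal N.
\]
Here $\mathcal N$ is the number of choices of $a\in[A,2A)$ and of primes $p_1,\dots,p_{20}\in(P,2P]$ such that $a$ divides the integer
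\[
 n:=p_1\cdots p_{20}\Bigl(\frac1{p_1}+\dots+\frac1{p_{10}}-\frac1{p_{11}}-\dots-\frac1{p_{20}}\Bigr).
\]
If $n\ne0$, there are $O(X^\epsilon)$ choices of $a$ by the divisor bound. If $n=0$, collecting equal primes gives $\sum_pm_p/p=0$ with integers $|m_p|\le10<p$. This forces $p\mid m_p$, hence $m_p=0$, so the last ten primes are a permutation of the first ten. Since $A\le X=P^{10}$, we obtain
\[
 \mathcal N\ll X^\epsilon P^{20}+AP^{10}\ll X^\epsilon P^{20}.
\]
Thus $\Sigma'\ll X^\epsilon R\,(A^{-1}+B^{-1})^{1/20}\ll X^{1-1/200+\epsilon}$, which proves \eqref{eq:claim}.
\end{proof}

\section{A Poincar\'e series in two variables.}\label{sec:poincare}
In this section $d$ is any positive integer, $X\ge d$ and $T\ge1$.

\subsection{The smooth sum.}
Fix a non-negative $\psi\in C_c^\infty((1,2))$, not identically zero. For $s\ge0$ define the positive function
\[
 \omega(s):=\Bigl(s+\frac dX\Bigr)^{\frac{k-1}2}\iint\psi(y)\psi(v)\,e^{-2\pi(s+d/X)y-2\pi sv}\,y^{k/2-2}v^{-7/4}\,dy\,dv.
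\]
Let $\phi$ be a smooth function on $\RR$ such that
\begin{equation}\label{eq:phi}
 \operatorname{supp}\phi\subset[-T,T],\qquad\phi\ll1,\qquad\phi'\ll1.
\end{equation}
Write $\widehat\phi(s):=\int\phi(\xi)e(-s\xi)\,d\xi$ and put
\[
 S_\phi:=\sum_{n\in\ZZ}\lambda_f(n^2+d)\,\omega\Bigl(\frac{n^2}X\Bigr)\widehat\phi\Bigl(\frac{n^2}X\Bigr).
\]

\begin{proposition}\label{prop:CS}
There is a function $W$ satisfying \eqref{eq:W} such that, for every positive multiple $Q$ of $4L$,
\begin{equation}\label{eq:CS}
 |S_\phi|^2\ll T^3X^{1/2}Q^{1+\epsilon}\Bigl(1+\re\sum_{Q\mid c}K_d(c)W(c)\Bigr).
\end{equation}
The expression in parentheses is non-negative, and $W$ does not depend on $Q$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Setting up the series.}
Write $Z=(z,w)=(x+iy,u+iv)\in\HH^2$. Integrals are taken with respect to the measure $dx\,dy\,du\,dv/(yv)^2$, and M\"obius transformations act on both coordinates at once. Let $\Gamma:=\Gamma_0(Q)/\{\pm1\}$, and let $\Gamma_\infty$ be its subgroup of translations. Put
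\[
 F(Z):=y^{k/2}v^{1/4}f(z)\overline{\theta(w)},\qquad
 \Phi(Z):=e(dx)\,\overline{\phi(X(u-x))}\,\psi(Xy)\psi(Xv).
\]
Note that $\Phi(Z+\alpha)=e(d\alpha)\Phi(Z)$ for real $\alpha$.

By \eqref{eq:theta} we have $F(Z)=j(\gamma,Z)F(\gamma Z)$ for $\gamma\in\Gamma$, where $j$ is a cocycle of modulus one. It equals $1$ on $\Gamma_\infty$. If $\gamma$ has bottom row $(c,t)$ with $c>0$, then
\[
 j(\gamma,Z)=\nu_c(t)\,\rho(Z+t/c),\qquad\rho(Z):=\exp\bigl(-ik\arg z+\tfrac i2\arg w\bigr),
\]
with arguments in $(0,\pi)$. The Poincar\'e series
\[
 \Pi(Z):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}j(\gamma,Z)\Phi(\gamma Z)
\]
transforms like $F$. Since $\Phi$ has compact support modulo $\Gamma_\infty$, the sum is locally finite and $\Pi$ has compact support modulo $\Gamma$. Unfolding gives
\begin{equation}\label{eq:unfold}
 \int_{\Gamma\backslash\HH^2}F\,\overline\Pi=\int_{\Gamma_\infty\backslash\HH^2}F\,\overline\Phi=X^{1/4}S_\phi.
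\end{equation}
For the last equality, put $u=x+\xi/X$ and insert the Fourier expansions of $f$ and $\theta$. The integral over $0\le x<1$ selects the coefficients $\lambda_f(n^2+d)$. The integral over $\xi$ produces $\widehat\phi(n^2/X)$, and those over $y$ and $v$ produce $\omega(n^2/X)$.

\subsection{Applying Cauchy--Schwarz.}
The support of $\Phi$ lies in the set
\[
 \Omega:=\{Z\in\HH^2:\ |z-w|^2\le2T^2yv\}.
\]
This set is $SL_2(\RR)$-invariant, so it also contains the support of $\Pi$. For fixed $w$ it confines $z$ to a hyperbolic disc of area $2\pi T^2$. By facts (a) and (c),
\[
 \int_{\Gamma\backslash\Omega}|F|^2\ll T^2\int_{\Gamma\backslash\HH}v^{1/2}|\theta(w)|^2\,\frac{du\,dv}{v^2}
 \ll T^2\,[\Gamma_0(4):\Gamma_0(Q)]\ll T^2Q^{1+\epsilon}.
\]
Therefore \eqref{eq:unfold} yields
\begin{equation}\label{eq:CS2}
 X^{1/2}|S_\phi|^2\ll T^2Q^{1+\epsilon}\int_{\Gamma\backslash\HH^2}|\Pi|^2.
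\end{equation}

\subsection{The norm of the series.}
The last integral unfolds to $\int_{\Gamma_\infty\backslash\HH^2}\Pi\,\overline\Phi$. The identity coset contributes $\int_{\Gamma_\infty\backslash\HH^2}|\Phi|^2\le CTX$, for a constant $C$. The other cosets correspond to the coprime pairs $(c,t)$ with $c>0$ and $Q\mid c$, and for these
\[
 \gamma(Z-t/c)\equiv\frac{\bar t}c+Z_c\pmod{\Gamma_\infty},\qquad
 Z_c:=\Bigl(-\frac1{c^2z},-\frac1{c^2w}\Bigr).
\]
Replace $Z$ by $Z-t/c$. Summing over $t$ in a class modulo $c$ extends the integral to all of $\HH^2$, and we get
\begin{equation}\label{eq:norm}
 \int_{\Gamma\backslash\HH^2}|\Pi|^2\le CTX+\re\sum_{Q\mid c}K_d(c)W_0(c),\qquad
 W_0(c):=\int_{\HH^2}\rho(Z)\Phi(Z_c)\overline{\Phi(Z)}.
\end{equation}

We estimate $W_0$ trivially. If $Z$ and $Z_c$ are both in the support of $\Phi$, then $y$ and $y/|cz|^2$ both lie in $[1/X,2/X]$. Hence $c|z|\asymp1$. Moreover $c^2y^2\le|cz|^2\le Xy$, which forces $c\le X$. The set of such $Z$ has measure $O(TX/c)$: the variables $x$, $y$ and $w$ contribute $O(1/c)$, $O(X)$ and $O(T)$ respectively. On this set the first coordinate of $Z_c$ is $O(1/c)$, so \eqref{eq:phi} gives
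\[
 c\,\frac{\partial}{\partial c}\Phi(Z_c)\ll\frac dc+T\ll\frac{TX}c.
\]
Thus $W_0(c)\ll TX/c$ and $W_0'(c)\ll(TX)^2/c^3$. So $W:=W_0/(CTX)$ satisfies \eqref{eq:W}, and Proposition~\ref{prop:CS} follows from \eqref{eq:CS2} and \eqref{eq:norm}.\qed

\section{Proof of Theorem~\ref{th:main}.}\label{sec:proof}
We prove Theorem~\ref{th:main} in \S\ref{sec:smooth} and \S\ref{sec:end}. In \S\ref{sec:general} we add the few lines needed for the following variant, which is \cite[Theorem~3]{Te} for any level and even weight.

\begin{theorem}\label{th:general}
For every $\kappa>0$ there is $\eta=\eta(\kappa)>0$ with the following property. Let $D$ be a negative fundamental discriminant all of whose prime factors exceed $|D|^\kappa$. Then for all integers $h\ge1$ and all $0<N<|D|^{1/2+\eta}$,
\[
 \sum_{N<n<2N}\lambda_f(n^2-Dh^2)\ll_{f,\kappa}h^4|D|^{1/2-\eta}.
\]
\end{theorem}

\subsection{Smoothing.}\label{sec:smooth}
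Let $d\ge1$ and $N>0$. Let $S$ be the left-hand side of \eqref{eq:main}, and put $X:=d+4N^2$.

\begin{lemma}\label{lem:smooth}
For $1\le T\le X$ there is $\phi$ satisfying \eqref{eq:phi} such that
\[
 2S=S_\phi+O(X^{1/2+\epsilon}T^{-1/4}).
\]
\end{lemma}

\begin{proof}
Put $\Delta:=T^{-1/2}$ and $J:=(N^2/X,4N^2/X)\subset(0,1)$. Choose $V\in C_c^\infty(J)$ with $0\le V\le1$ and $V^{(i)}\ll_i\Delta^{-i}$, equal to $1$ at all points of $J$ at distance at least $\Delta$ from the endpoints. (Take $V=0$ if there is no such point.) An interval of length $\Delta X$ contains $O(\sqrt{\Delta X})$ squares, so by Deligne's bound
\[
 2S=\sum_{n\in\ZZ}\lambda_f(n^2+d)V(n^2/X)+O(X^{1/2+\epsilon}T^{-1/4}).
\]
On $J$ we have $1/4\le s+d/X\le1$, so $1/\omega$ and its first three derivatives are $O(1)$ there. Hence $g:=V/\omega$ satisfies $\widehat g\ll1$, $\widehat g\,'\ll1$ and $\widehat g(\xi)\ll(\Delta|\xi|)^{-3}$.

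Fix $\beta\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and put $\phi(\xi):=\widehat g(-\xi)\beta(\xi/T)$. Then \eqref{eq:phi} holds. By Fourier inversion $\widehat\phi=g+O(\Delta^{-3}T^{-2})=g+O(T^{-1/2})$ uniformly. Since $\omega(s)\ll e^{-s}$, replacing $V=\omega g$ by $\omega\widehat\phi$ changes the sum by $O(X^{1/2+\epsilon}T^{-1/2})$.
\end{proof}

\subsection{End of the proof.}\label{sec:end}
Let $d$ and $N$ be as in Theorem~\ref{th:main}, and let $P=X^{1/10}$. We may assume that $d$ is large, so that $X\le d^{10/9}$ and $2P<d$. If $P<p\le2P$, then $p\ne d$ and $pd>X$. As $d$ is prime, every multiple $c\le X$ of $p$ is therefore prime to $d$.

Apply Proposition~\ref{prop:CS} with $Q=8Lp$. By positivity we may replace the factor $Q^{1+\epsilon}$ by $(16LP)^{1+\epsilon}$. Now average over the $\gg P/\log P$ primes in $(P,2P]$ and use Proposition~\ref{prop:sums} with $M=2L$. We obtain
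\[
 |S_\phi|^2\ll T^3X^{1/2+\epsilon}\bigl(P+T^{1/4}X^{1/2-1/800}\bigr)\ll T^{13/4}X^{1-1/800+\epsilon}.
\]
By Lemma~\ref{lem:smooth}, with the choice $T=X^{1/3000}$,
\[
 S\ll X^{1/2+\epsilon}\bigl(T^{13/8}X^{-1/1600}+T^{-1/4}\bigr)\ll X^{1/2-1/12000+\epsilon}.
\]
Finally $X\ll N^{2/(1-2\eta)}$, and $1-1/6000<1-3\eta<(1-\eta)(1-2\eta)$. Hence $S\ll N^{1-\eta}$, which proves Theorem~\ref{th:main}.\qed

\subsection{Proof of Theorem~\ref{th:general}.}\label{sec:general}
Constants may now depend on $\kappa$. If $D$ is even, then $|D|$ is bounded and Deligne's bound suffices. So let $d:=|D|\equiv3\pmod4$. We apply Lemma~\ref{lem:smooth} and Proposition~\ref{prop:CS} with $dh^2$ in place of $d$, taking
\[
 X=dh^2+4N^2,\qquad P=X^{1/10},\qquad M=2Lh,\qquad Q=4Mh^2p.
\]
If $4h\mid c$, then \eqref{eq:gauss} gives $\nu_{h^2c}=\nu_c$, and so $K_{dh^2}(h^2c)=h^2K_d(c)$. The sum in \eqref{eq:CS} thus equals $\sum_{4Mp\mid c}K_d(c)W_h(c)$, where $W_h(c):=h^2W(h^2c)$ again satisfies \eqref{eq:W}. After summing over $p$, Proposition~\ref{prop:sums} handles the terms with $(c,d)=1$.

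In the other terms write $c=qc_1$ with $q\mid d^\infty$ and $(c_1,d)=1$. Then $q>d^\kappa$ and $8\mid c_1$. By the Chinese remainder theorem and \eqref{eq:twist},
\[
 G(t;c)=G(tc_1;q)\,G(tq;c_1)=\chi(c_1)\,G(tc_1;q)\,G(-d\bar qt;c_1).
\]
So $(1+i)\sqrt c\,K_d(c)$ is the product of a sum modulo $q$ and a sum modulo $c_1$. The first is trivially at most $q^{3/2}$ in modulus. The second is at most $2c_1\tau(c_1)$ by Lemma~\ref{lem:salie} with $m=d\bar q$. Hence $K_d(c)W_h(c)\ll c_1^{-1/2+\epsilon}$. An integer $c\le X$ has fewer than ten prime factors $p>P$, and $d$ has at most $1/\kappa$ prime factors. The total contribution of these terms, summed over $p$, is therefore
\[
 \ll X^{1/2+\epsilon}\sum_{\substack{q\mid d^\infty\\q>d^\kappa}}q^{-1/2}
 \le X^{1/2+\epsilon}d^{-\kappa/4}\sum_{q\mid d^\infty}q^{-1/4}\ll X^{1/2+\epsilon}d^{-\kappa/4}.
\]

Put $\delta:=\min(1/800,\kappa/4)$. Averaging over $p$ as in \S\ref{sec:end} gives $|S_\phi|^2\ll h^4T^{13/4}X^{1+\epsilon}d^{-\delta}$. With $T=d^{4\delta/15}$, Lemma~\ref{lem:smooth} bounds the sum in Theorem~\ref{th:general} by $O(h^2X^{1/2+\epsilon}d^{-\delta/15})$. Since $X\le5h^2d^{1+2\eta}$, the theorem follows with $\eta=\delta/31$.\qed

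\end{document}
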